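\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\reg}{\mathrm{reg}}
\allowdisplaybreaks

\title{An unconditional lower bound for the moments of split greatest common divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a non-degenerate Lucas sequence $(u_n)_n$, Jha, Nath and Tron bounded the moments $\sum_{n\le x}\gcd(n,u_n)^\lambda$ from above by $x^{\lambda+1-(1/2+o(1))\log\log\log x/\log\log x}$. When the roots of the recurrence are units, they also gave the lower bound $x^{\lambda+0.715}$. We raise the lower bound to $x^{\lambda+1-O((\log\log\log x)^4/\log\log x)}$, for every non-degenerate Lucas sequence. The main step is to find many primes $p\le X$ such that $p-1$ has no prime factor above $\exp(C\sqrt{\log X}\,(\log\log X)^2)$.
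\end{abstract}

\maketitle

\section{The problem and set-up}

Among the GCD sequences attached to algebraic groups, those coming from $\mathbb G_{\mathrm a}\times\mathbb G_{\mathrm m}$ and its twists are the most accessible to analytic methods. They have the form $(\gcd(n,u_n))_n$, where $(u_n)_n$ is a \emph{Lucas sequence}: $u_0=0$, $u_1=1$ and $u_n=a_1u_{n-1}+a_2u_{n-2}$, with $a_1,a_2$ coprime nonzero integers. We always take the sequence to be non-degenerate, so that the quotient of its characteristic roots is not a root of unity. We write
\[ \Delta=a_1^2+4a_2,\qquad g(n)=\gcd(n,u_n),\qquad \mathcal N_u(x)=\{n\le x: n\mid u_n\},\]
and $\log_k$ for the $k$-fold iterated logarithm.

The \emph{moment problem} asks for the size of $\sum_{n\le x}g(n)^\lambda$. Sanna \cite{Sa18} evaluated the moments of $\log g(n)$, and Mastrostefano \cite{Ma19} gave a first upper bound for those of $g(n)$. The best bounds stated so far are the following \cite[Th.~1.4]{JNT}.

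\begin{theorem}[Jha--Nath--Tron]\label{jnt}
For a positive integer $\lambda$, as $x\to+\infty$,
\[ \sum_{n\le x}g(n)^\lambda\le x^{\lambda+1-(1/2+o(1))\log_3x/\log_2x}.\]
If $a_2=\pm1$, the sum is at least $x^{\lambda+0.715}$.
\end{theorem}

For $a_2=\pm1$, and under two conjectures, the same authors show that the sum equals
\begin{equation}\label{conj}
x^{\lambda+1-(1+o(1))\log_3x/\log_2x}.
\end{equation}
We prove a lower bound of nearly this strength, without the conjectures and for every $a_2$.

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $(u_n)_n$ be a non-degenerate Lucas sequence and let $x$ be large enough in terms of $a_1,a_2$. Then for every real $\lambda>0$,
\[ \sum_{n\le x}\gcd(n,u_n)^\lambda\ \ge\ x^{\lambda+1-C(\lambda+1)(\log_3x)^4/\log_2x}.\]
If $a_2=\pm1$, then also $\#\mathcal N_u(x)\ge x^{1-C(\log_3x)^4/\log_2x}$.
\end{theorem}

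The exponent $0.715$ comes from Lichtman's theorem on smooth shifted primes \cite{Li22}. We replace that input by the next result, whose proof occupies most of the paper.

\begin{theorem}\label{shifted}
There is an absolute constant $C_0$ with the following property. Let $q_0$ be a positive even integer and let $X$ be large enough in terms of $q_0$. Then there are at least $X\exp(-\sqrt{\log X})$ primes $p\le X$ such that $(p-1)/q_0$ is a squarefree integer, coprime to $q_0$, with no prime factor exceeding
\[ \exp\big(C_0\sqrt{\log X}\,(\log_2X)^2\big).\]
\end{theorem}

The closest earlier results are due to OpenAI \cite{OA1,OA2}: for each \emph{fixed} $\delta>0$, a positive proportion of the primes $p\le X$ have $p-1$ free of prime factors above $X^\delta$. At least when $\Delta$ is a square, this already gives moments of size $x^{\lambda+1-o(1)}$, by the construction of Section~\ref{lower}. In the parallel problem for Carmichael numbers, Granville \cite{Gr26} reports that making \cite{OA2} explicit yields an $o(1)$ of order $\log_5x/\log_4x$.

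Our proof follows the plan of the Type II estimate in \cite{OA2}. From there we take:
\begin{itemize}
\item the passage to a graph defined by a determinant, and its padding with auxiliary primes;
\item a Diophantine condition on the vertices, used to shape lattice boxes and to separate neighbors;
\item the comparison of a high trace with a model of random projective lines.
\end{itemize}
Such trace arguments go back to Helfgott--Radziwi\l\l{} \cite{HR21} and Pilatte \cite{Pi23}. The new point is to mark in $p-1$ \emph{one} large prime together with about $\sqrt{\log X}/\log_2X$ primes of size $\log X$. Only the large prime then has to be modeled at random, and a short influence inequality replaces the memory expansion of \cite{OA2}. The saving improves from a power of $\log X$ to $\exp(c\sqrt{\log X}/\log_2X)$. No result of \cite{OA1,OA2} is used. The only non-classical input to Theorems~\ref{main} and~\ref{shifted} is the zero-free half-plane of Theorem~\ref{qrh}.

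We do not reach \eqref{conj}, and we do not improve the constant $1/2$ in Theorem~\ref{jnt}. The remaining gap is a factor $(\log_3x)^3$ in the second term of the exponent.

\begin{corollary}
For every non-degenerate Lucas sequence and every fixed real $\lambda>0$, we have $\sum_{n\le x}g(n)^\lambda=x^{\lambda+1-\delta(x)}$ with
\[ \frac{\log_3x}{\log_2x}\ll_\lambda\delta(x)\ll_\lambda\frac{(\log_3x)^4}{\log_2x}\qquad(x\to+\infty).\]
\end{corollary}
\begin{proof}
The second inequality is Theorem~\ref{main}. The first follows from the case $\lambda=1$ of Theorem~\ref{jnt}, by $g(n)^\lambda\le x^{\lambda-1}g(n)$ if $\lambda\ge1$ and by H\"older's inequality if $\lambda<1$.
\end{proof}

\section{Preliminaries on Lucas sequences and character sums}

For $m$ coprime to $a_2$, let $z(m)$ be the least $n\ge1$ with $m\mid u_n$. We need the following standard facts (see \cite[Lemma 2.1]{JNT}).

\begin{lemma}\label{basic}
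Let $m$ and the prime $p$ be coprime to $a_2$. Then:
\begin{enumerate}[label={\rm(\roman*)}]
\item $m\mid u_n$ if and only if $z(m)\mid n$;
\item $z(p^j)\mid p^{j-1}z(p)$ for $j\ge1$;
\item $z(p)\mid p-(\Delta/p)$ if $p$ is odd, and $z(p)\in\{2,3\}$ if $p=2$.
\end{enumerate}
\end{lemma}

The next statement is \cite[Th.~1.1]{OA3}.

\begin{theorem}[OpenAI]\label{qrh}
No Dirichlet $L$-function has a zero in the half-plane $\Re s>7/8$.
\end{theorem}

Given $Z\ge e^{10}$, call an integer \emph{rough} if all its prime factors exceed $Z$, and let $\varrho$ be the indicator function of the rough integers. We put $e(t)=e^{2\pi it}$, and for real $t$ we let $\|t\|$ be the distance from $t$ to $\Z$.

\begin{lemma}\label{chars}
For a character $\chi$ modulo $d$, a real $t$, and $W\ge2$, we have:
\begin{enumerate}[label={\rm(\roman*)},itemsep=0.4em]
\item $\sum_{W<p\le2W}\chi(p)p^{it}\ll \mathbf 1_{\chi\text{ principal}}\,W/(1+|t|)+W^{7/8}\log^2(dW(2+|t|))$;
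\item $\sum_{m\le W}\mu(m)\chi(m)\ll dW^{9/10}$;
\item $\sum_{m\le W}\mu(m)\varrho(m)\chi(m)\ll dW^{1-1/\log Z}\log Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (i) and (ii) are the usual consequences of Theorem~\ref{qrh}, through the explicit formula and through Littlewood's bound for $1/L(s,\chi)$ respectively; see \cite[Ch.~5]{IK}. For (iii), note that $\mu\varrho$ is the convolution of $\mu$ with the indicator function of the $Z$-smooth numbers. With $s=1-1/\log Z\ge9/10$, part (ii) bounds the sum by $O(dW^s\prod_{p\le Z}(1-p^{-s})^{-1})$, and the product is $O(\log Z)$.
\end{proof}

\section{The unconditional lower bound}\label{lower}

We first deduce Theorem~\ref{main} from Theorem~\ref{shifted}, by the method of Erd\H os \cite{Er35} as used in \cite{ALPS,JNT}. The hypothesis on $a_2$ disappears because we only ask a large divisor of $n$ to divide $u_n$.

Let $y=\log x/\log_2x$, and let $M_y$ be the least common multiple of the integers up to $y$. Define $X$ by $C_0\sqrt{\log X}(\log_2X)^2=\log y$, so that
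\[ \log X\asymp(\log_2x)^2/(\log_3x)^4.\]
Take $q_0=4|\Delta|$ in Theorem~\ref{shifted}. For large $x$ we obtain at least $X/y$ primes $p\in(y,X]$ with $p\equiv1\pmod{4|\Delta|}$ and $p-1\mid M_y$. They satisfy $p\nmid a_2$ and $(\Delta/p)=1$, whence $z(p)\mid M_y$.

Put $r=\lfloor\log(x/2M_y)/\log X\rfloor\le y$, and let $s$ run over the products of $r$ distinct such primes. Then $n=2M_ys\le x$, and $s\mid g(n)$ by Lemma~\ref{basic}(i). The number $N$ of values of $s$ satisfies
\[ N\ge\Big(\frac{X}{yr}\Big)^r\ge\frac{x}{2M_yX}\,y^{-2r}\ge x^{1-O((\log_3x)^4/\log_2x)},\]
because $\log(2M_yX)\ll y$ and $r\log y\le\log x\log y/\log X$. The values of $s$ are distinct, so
\[ \sum_{n\le x}g(n)^\lambda\ge\sum_{j\le N}j^\lambda\ge\frac{N^{\lambda+1}}{\lambda+1}\ge(N/e)^{\lambda+1}.\]
This is the first assertion.

Suppose now that $a_2=\pm1$, and let $p^j\mid2M_y$. Each of $p^j$ and $p^{j-1}(p\pm1)$ divides $2M_y$, so $z(p^j)\mid2M_y$ by Lemma~\ref{basic}. Hence $2M_y\mid u_n$. As $\gcd(s,2M_y)=1$, all $N$ integers $n$ lie in $\mathcal N_u(x)$. This completes the deduction.

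\section{The smooth shifted primes}

In this section we prove Theorem~\ref{shifted}, apart from one estimate which is left to the Appendix. Let $\varepsilon,\gamma>0$ be small absolute constants, to be fixed there, and set
\begin{gather*}
P=\varepsilon\log X,\qquad K=\lfloor\gamma\sqrt P/\log P\rfloor,\qquad B=P^K,\qquad Q=B^{10},\qquad Y=B^{1000},\\
Z=\exp(\sqrt{\log X}),\qquad U=X^{1/50}.
\end{gather*}
Throughout, $X$ is large in terms of $\varepsilon,\gamma,q_0$. Implied constants in exponents are absolute and do not depend on $\varepsilon$ or $\gamma$. We use freely that $(\log X)^{O(1)}=e^{o(K)}$ and $e^{O(K)}\le B$. Taking $\varepsilon\le10^{-12}$, we also have $Y\le Z^{1/1000}$, and so
\begin{equation}\label{saving}
U^{-1/\log Z}=Z^{-1/50}\le Y^{-20}.
\end{equation}

Let $\mathcal P$ be the set of primes in $(P/2,P]$, let $\nu=\#\mathcal P\sim P/(2\log P)$, and let $\mathcal Q$ be the set of primes in $(Y,2Y]$. The letters $q,q'$ always denote elements of $\mathcal Q$. For $\mathcal P'\subseteq\mathcal P$ put
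\[ \mathcal B(\mathcal P',k)=\{cq:\ c\text{ a product of $k$ distinct primes of }\mathcal P',\ q\in\mathcal Q\},\qquad\mathcal B=\mathcal B(\mathcal P,K).\]
Let $I=\lfloor K/\log_2X\rfloor$, and define $y_0$ by $\prod_{j=1}^I(2^jy_0)=X/(4q_0BY)$. For $0\le j\le I$ we have
\[ \log(2^jy_0)\sim(\log X)/I\asymp\sqrt{\log X}(\log_2X)^2.\]
Finally, put
\[ \mathcal H=\{q_0p_1\cdots p_I:\ p_j\text{ prime},\ 2^{j-1}y_0<p_j\le2^jy_0\},\qquad\mathcal W=\{bh:b\in\mathcal B,\ h\in\mathcal H\}.\]
The ranges of the primes involved are disjoint, so $\#\mathcal W=\#\mathcal B\,\#\mathcal H$. Also $\mathcal W\subseteq[\sqrt X,X/2]$, and the prime number theorem gives
\begin{equation}\label{sizes}
\#\mathcal H\ge\frac{X}{4q_0BY(\log X)^I}\ge e^{-2K}\frac X{BY},\qquad\#\mathcal W\ge\frac X{B^2}.
\end{equation}
Proper prime powers are negligible in comparison, and $B^3\le Z$. Theorem~\ref{shifted} will therefore follow from
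\begin{equation}\label{goal}
\sum_{w\in\mathcal W}\Lambda(w+1)\varrho(w+1)\gg\#\mathcal W.
\end{equation}

We begin with the linear sums. Put $V(w)=\prod_{p\le Z,\,p\nmid w}(1-1/(p-1))$.

\begin{lemma}\label{typeI}
Let $d\le U^2$ be rough, and let $\phi(w)$ be $1$ or $\log(w+1)$. Then
\[ \sum_{\substack{w\in\mathcal W\\ d\mid w+1}}\varrho(w+1)\phi(w)=\frac1d\sum_{w\in\mathcal W}V(w)\phi(w)+O\Big(\frac{\#\mathcal W}{d(\log X)^5}\Big).\]
\end{lemma}
\begin{proof}
Let $\chi$ be non-principal, of modulus at most $X$. By Lemma~\ref{chars}(i), the mean of $\chi(p_j)$ is at most $(2^jy_0)^{-1/10}$ in absolute value. We have $\log(w+1)=\log w+O(X^{-1/2})$, and $\log w$ is a sum of terms each involving at most one $p_j$. Hence $\sum_w\chi(w)\phi(w)\ll X^{-1/11}\#\mathcal W$. For $Z$-smooth $l\le U$ this gives
\[ \sum_{dl\mid w+1}\phi(w)=\frac1{\varphi(d)\varphi(l)}\sum_{\gcd(w,dl)=1}\phi(w)+O(X^{-1/11}\#\mathcal W).\]
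Bound $\varrho(w+1)$ above and below by the sieve weights of level $U$ in the fundamental lemma \cite[Lemma 6.3]{IK}. Evaluating the sum over $l$ for each (even) $w$, we obtain
\[ \frac{1+O(e^{-\log U/\log Z})}{\varphi(d)}\sum_{\gcd(w,d)=1}V(w)\phi(w)+O(UX^{-1/11}\#\mathcal W).\]
Now $d$ has at most $\log X$ prime factors. Each exceeds $Z$ and divides a proportion at most $y_0^{-1/2}$ of $\mathcal W$. We may thus replace $\varphi(d)$ by $d$ and drop the condition $\gcd(w,d)=1$. The last error term is acceptable since $U^3X^{-1/11}\le X^{-1/40}$.
\end{proof}

We turn to the bilinear sums. Fix $M,N$ with $U\le M\le N$ and $MN\le X$. Call $f=\alpha*\beta$ \emph{admissible} if $\alpha,\beta$ are complex sequences bounded by $1$ and supported on the rough integers of $(M,2M]$ and $(N,2N]$ respectively. Say that $f$ is \emph{of M\"obius type} if, in addition, one of $\alpha,\beta$ equals $\mu\varrho$ on its interval.

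Let $\mathcal P'\subseteq\mathcal P$ have $\nu'\ge\nu/2$ elements, and let $K/2\le k\le K$. For admissible $f,f'$ and $\kappa:\Z\to\mathbb R$, define
\[ \mathcal C(\kappa)=\sum_{\substack{b,b'\in\mathcal B(\mathcal P',k)\\ \gcd(b,b')=1}}\ \sum_{r,r'}f(r)f'(r')\,\kappa\big(b(r-1)-b'(r'-1)\big).\]
Fix a smooth even function $\psi\ge0$, supported in $[-1,1]$, with integral $1$. With $H=Y/Q^2$, set
\[ \kappa_0(t)=\mathbf 1_{t=0},\qquad\kappa_1(t)=\frac1H\psi\Big(\frac tH\Big)\sum_{d\le Q}\ \sum_{\substack{j\bmod d\\ \gcd(j,d)=1}}e(jt/d).\]
The kernel $\kappa_1$ is the major arc part of $\kappa_0$. We show in the Appendix (Theorem~\ref{minor}) that
\begin{equation}\label{minoreq}
|\mathcal C(\kappa_0-\kappa_1)|\le e^{-100K}\binom{\nu'}k^2P^{-k}\,YMN.
\end{equation}

\begin{lemma}\label{major}
If $f$ is of M\"obius type, then $\mathcal C(\kappa_1)\ll YMN/Q$.
\end{lemma}
\begin{proof}
Put $R=MN$, $b=cq$, $b'=c'q'$. Fix $c,c',d$ and the classes of $r,r'$ modulo $d$. The sum over $j$ in $\kappa_1$ is then a function of the reduced classes of $q,q'$ modulo $d$, bounded by $Q$, and we expand it in characters. It follows that $|\mathcal C(\kappa_1)|\le B^2Q^6\max|\Sigma|$, where
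\[ \Sigma=\frac1H\sum_{q\ne q'}\chi(q)\chi'(q')\sum_{r,r'}f(r)f'(r')\,\psi\Big(\frac{cq(r-1)-c'q'(r'-1)}H\Big)\]
and $r,r'$ are restricted to their classes.

Let $\Xi=c'YR$ and $T_0=\Xi/H\in[R,X^2]$. Define $s,s'$ by $c'q'(r'-1)=\Xi e^{s'}$ and $cq(r-1)=\Xi e^{s+s'}$, so that $s'\in[-1,3]$. The last factor in $\Sigma$ is $\psi(T_0e^{s'}(e^s-1))$. Multiply it by a fixed smooth cutoff in $s'$ equal to $1$ on $[-1,3]$. As a function of $(T_0s,s')$, the product has bounded support and bounded derivatives of each order. Fourier inversion gives
\[ \Sigma\ll\frac Y\Xi\iint\frac{(1+|D_0(t)|)\,|D_1(t)D_2(t'-t)|}{(1+|t|/T_0)^{10}(1+|t'|)^2}\,dt\,dt',\]
where
\[ D_0(t)=\sum_q\chi(q)q^{it},\qquad D_1(t)=\sum_rf(r)(r-1)^{it},\qquad D_2(t)=\sum_{r'}f'(r')(r'-1)^{it}.\]
Here the sum over $q'$ was bounded trivially, and the term $1$ accounts for $q=q'$.

For $|t|\le Y$, apply Lemma~\ref{chars}(iii), \eqref{saving} and partial summation to the M\"obius variable. This gives $D_1(t)\ll RY^{-10}$, so this range contributes $O(R)$. So does the range $|t|>X^3$, trivially.

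For $Y<|t|\le X^3$, Lemma~\ref{chars}(i) gives $D_0(t)\ll Y^{9/10}$. Both $f$ and $f'$ are bounded by the divisor function. By the mean value theorem \cite[Th.~9.1]{IK}, the integrals of $|D_1|^2$ and $|D_2|^2$ over any interval of length $T_0$ are therefore $O(T_0R\log^3X)$. Cauchy--Schwarz now gives $\Sigma\ll Y^{9/10}Q^2R\log^3X$. Since $Y=Q^{100}$, the lemma follows.
\end{proof}

\begin{lemma}\label{typeII}
If $f$ is real and of M\"obius type, then $\big|\sum_{w\in\mathcal W}f(w+1)\big|\le e^{-6K}\#\mathcal W$.
\end{lemma}
\begin{proof}
By Cauchy--Schwarz, the square of the sum is at most $\#\mathcal H$ times
\begin{equation}\label{square}
\sum_{b,b'\in\mathcal B}\ \sum_{h\ge1}f(b'h+1)f(bh+1).
\end{equation}
Put $\mathcal E=(\#\mathcal B)^2X/(BY)$. By \eqref{sizes}, it is enough to bound \eqref{square} by $2e^{-15K}\mathcal E$.

Since $b,b'\ge2^{-K}BY$, Shiu's theorem \cite{Sh80} for the square of the divisor function bounds each inner sum by $e^KX/(BY)$. Let $j_0=\lfloor40K/\log P\rfloor$. The proportion of pairs $(b,b')$ sharing at least $j_0$ primes of $\mathcal P$ is at most
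\[ \binom K{j_0}\Big(\frac K\nu\Big)^{j_0}\le\frac1{j_0!}=e^{-(20+o(1))K},\]
and the proportion sharing their prime of $\mathcal Q$ is at most $Y^{-1/2}$. These pairs contribute at most $e^{-15K}\mathcal E$.

For the other pairs, $c_0=\gcd(b,b')$ is a product of $j<j_0$ primes of $\mathcal P$. Write $b=c_0\tilde b$ and $b'=c_0\tilde b'$. Integers $r,r'>1$ have the form $r=b'h+1$, $r'=bh+1$ exactly when
\[ \tilde b(r-1)=\tilde b'(r'-1)\quad\text{and}\quad r'\equiv1\pmod{c_0}.\]
The contribution of a given $c_0$ is thus the mean, over $\chi$ modulo $c_0$, of the sums $\mathcal C(\kappa_0)$ with $f'=f\chi$, $k=K-j$ and $\mathcal P'=\{p\in\mathcal P:p\nmid c_0\}$. By \eqref{minoreq} and Lemma~\ref{major}, it is at most
\[ 2e^{-100K}\binom\nu K^2P^{j-K}YX\le2e^{-100K}P^{j_0}\mathcal E\log^2X.\]
There are at most $P^{j_0}\le e^{40K}$ values of $c_0$, so these pairs also contribute at most $e^{-15K}\mathcal E$.
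\end{proof}

We can now prove \eqref{goal}. For $n_0>U$, Vaughan's identity reads
\[ \Lambda(n_0)=\sum_{\substack{m\mid n_0\\ m\le U}}\mu(m)\log\frac{n_0}m-\sum_{\substack{ml\mid n_0\\ m,l\le U}}\mu(m)\Lambda(l)+\sum_{\substack{mn=n_0\\ m,n>U}}\mu(m)\sum_{\substack{l\mid n\\ l>U}}\Lambda(l).\]
Multiply by $\varrho(n_0)$ and sum over $n_0\in\mathcal W+1$. After division by $\log X$, the last term splits into $O(\log^2X)$ sums covered by Lemma~\ref{typeII}, the shorter variable being the one in $(M,2M]$. It therefore contributes $o(\#\mathcal W)$.

Put $\mathfrak m_j=\sum_{m\le U}\mu(m)\varrho(m)(\log m)^j/m$. By Lemma~\ref{typeI}, the first two terms contribute
\[ \sum_{w\in\mathcal W}V(w)\big(-\mathfrak m_1+O(|\mathfrak m_0|\log X)\big)+o(\#\mathcal W).\]
By Lemma~\ref{chars}(iii), the series $\sum\mu(m)\varrho(m)m^{-s}=\zeta(s)^{-1}\prod_{p\le Z}(1-p^{-s})^{-1}$ converges near $s=1$. Taking its value and its derivative at $1$, and bounding the tails by \eqref{saving}, we find
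\[ \mathfrak m_0=O(1/Y),\qquad-\mathfrak m_1=\prod_{p\le Z}(1-1/p)^{-1}+O(1/Y)\gg\log Z.\]
As $w$ is even, $V(w)\gg1/\log Z$. This proves \eqref{goal}, and with it Theorem~\ref{shifted}.

\begin{remark}
The exponent $4$ in Theorem~\ref{main} is where this argument stops. The Appendix needs $P\ll\log X$ for equidistribution, and $K\ll\sqrt P/\log P$ for its graph to have large degree. The resulting saving $e^{-O(K)}$ must pay for the density of $\mathcal H$. To reach \eqref{conj} in this way, one would need $K$ to grow faster than $\sqrt{\log X\log_2X}$.
\end{remark}

\section{Appendix: A bound for the minor arcs}

We keep the notation of the previous section. Nothing below uses Theorem~\ref{qrh}.

\begin{theorem}\label{minor}
If the absolute constants $\varepsilon$ and $\gamma$ are small enough, then \eqref{minoreq} holds for all admissible $f,f'$.
\end{theorem}

We shall write $\mathcal C(\kappa_0-\kappa_1)$ as a bilinear form on a graph of degree about $\Gamma$, and gain a factor close to $\sqrt\Gamma$ by counting closed walks of length $2T$. Here
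\[ J=\lfloor\nu'/2\rfloor,\qquad T=\lceil\nu/K\rceil,\qquad\Gamma=\binom Jk\binom{\nu'}kP^{-k}.\]
With $\Pi=\prod_{p\in\mathcal P}p$ and $\gamma\le1/7$, we have
\begin{equation}\label{budget}
\Gamma\ge\Big(\frac{J\nu'}{K^2P}\Big)^k\ge(7\gamma)^{-K},\qquad\Pi\le P^\nu\le X^\varepsilon,\qquad Y^T=X^{O(\varepsilon)}.
\end{equation}
The function $\kappa_1$ is real, even and supported in $[-Y,Y]$. It satisfies $\kappa_1(t)\ll Q^4/Y$ and $\sum_t|\kappa_1(t)|\ll Q^2$.

For a primitive $v=(v_1,v_2)\in\Z^2$ with $v_1>0$, let $v^*\in\Z^2$ satisfy $\det(v,v^*)=1$ and $0\le v_1^*<v_1$. Put $\eta=\eta(v)=v_1^*/v_1$, and let $[v]_q\in\mathbb P^1(\mathbb F_q)$ be the line through $v$. A \emph{site} is a pair $\sigma=(v,S)$, where $v$ is primitive, $S$ is a product of $J$ distinct primes of $\mathcal P'$, and
\[ S\mid v_1,\qquad YM<v_1/S\le4YM.\]
It is a \emph{root} if $N<v_2\le2N$. It is \emph{regular} if
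\[ \|jS\eta(v)\|>Y^{-2/3}\qquad\text{for all integers }1\le j\le Y^{1/3}.\]
A \emph{state} is a pair $(\sigma,q)$ with $\sigma$ a site and $q\in\mathcal Q$.

Consider two states $(\sigma,q)$ and $(\sigma',q')$ such that $q\ne q'$ and $D=\gcd(S,S')$ has exactly $J-k$ prime factors. Write $S=Dc$ and $S'=Dc'$, so that $c,c'\in[2^{-k}P^k,P^k]$ are coprime, and put
\[ A_i(\sigma,q;\sigma',q')=\kappa_i\big(\det(v,v')/D-cq+c'q'\big)\qquad(i=0,1).\]
For all other pairs put $A_i=0$. These kernels are symmetric. Let $A=A_0-A_1$. A superscript $\reg$ means that the kernel is set to zero unless both sites are regular.

If $A_i\ne0$, then $v'=\zeta v+Dtv^*$ for integers $\zeta$ and $t=\det(v,v')/D$ with
\begin{equation}\label{nbr}
|t|\le3YP^k,\qquad 0<\zeta+Dt\eta=v_1'/v_1<2^{k+2}.
\end{equation}
So $c,c',t$ leave at most $2^{k+2}$ choices for $\sigma'$. There are at most $B^2$ pairs $(c,c')$, whence
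\begin{equation}\label{crude}
\sum_{\sigma',q'}\frac{|A_0|+|A_1|}{q'+1}\le B^3Q^2.
\end{equation}
Moreover, if $A_i\neq0$ the slopes of $v$ and $v'$ are close:
\begin{equation}\label{slope}
\Big|\frac{v_2}{v_1}-\frac{v_2'}{v_1'}\Big|\le\frac{3DP^k}{SS'YM^2}\le\frac{3\cdot2^{k+J}}{P^JYM^2}.
\end{equation}

We first record what regularity says about the lattice $\mathcal L_D=\{w\in\Z^2:D\mid w_1\}$.

\begin{lemma}\label{box}
Let $(v,S)$ be regular, let $S=Dc$ as above, and put
\[ \mathcal K=\{w\in\mathbb R^2:\ |\det(v,w)|\le2^{k+7}DYP^k,\ |w_1|\le2^{k+7}v_1\}.\]
Then $\mathcal L_D$ has a basis in which all points of $\mathcal L_D\cap\mathcal K$ have coordinates $|\xi_1|\le L_1$, $|\xi_2|\le L_2$, where $L_1\ge L_2\ge Y^{1/4}$ and $L_1L_2\ll4^kYP^k$.
\end{lemma}
\begin{proof}
The lattice has basis $v,Dv^*$ and determinant $D$, and $\mathcal K$ has area $2^{2k+16}DYP^k$. Let $s_1\le s_2$ be the successive minima, attained by a basis $e_1,e_2$. By Minkowski's theorem, $1/(s_1s_2)\asymp4^kYP^k$. For $w=\xi_1e_1+\xi_2e_2\in\mathcal K$ we have
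\[ |\xi_2|=|\det(e_1,w)|/D\le s_1\operatorname{area}(\mathcal K)/D\ll1/s_2,\]
and likewise $\xi_1\ll1/s_1$. It thus suffices to prove $s_1\ge Y^{-7/10}$, which gives $1/s_2\gg Y^{3/10}$.

A nonzero point $\zeta v+Dtv^*$ of $Y^{-7/10}\mathcal K$ would have $|t|\le Y^{1/3}$ and $|\zeta+Dt\eta|\le BY^{-7/10}$. Then $t\ne0$, and multiplying by $c$ gives $\|tS\eta\|\le Y^{-2/3}$. This contradicts regularity.
\end{proof}

Next, define
\[ \mathsf d_i=\sup_{\sigma,q}\sum_{\sigma',q'}\frac{|A_i^\reg|}{q'+1},\qquad\mathsf r_i=\sup_{\sigma,q,q'}\ \max_{\ell\in\mathbb P^1(\mathbb F_{q'})}\ \sum_{\sigma':\,[v']_{q'}=\ell}|A_i^\reg|,\]
and let $\mathsf n$ be the $\ell^2$ operator norm of the kernel $A^\reg/\sqrt{(q+1)(q'+1)}$ on the set of all states.

\begin{lemma}\label{kernel}
We have $\mathsf d_0\le e^{O(K)}\Gamma$, $\mathsf r_0\le2^{k+2}$, $\mathsf d_1\le B^3Q^2$, $\mathsf r_1\le B^4Q^4/Y$ and $\mathsf n\le1$.
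\end{lemma}
\begin{proof}
The bound for $\mathsf d_1$ is \eqref{crude}. Note that $v'\in\mathcal L_D\cap\mathcal K$ by \eqref{nbr}.

\smallskip
\emph{The bound for $\mathsf d_0$.} There are at most $\binom Jk\binom{\nu'}k$ pairs $(c,c')$; fix one. We have $t=cq-c'q'$, so $v'$ determines $q'$, and $t\equiv cq\pmod{c'}$. Also $c'$ divides $v_1'=\zeta v_1+Dtv_1^*$. A common prime factor of $c'$ and $v_1$ would divide $Dcqv_1^*$, which is impossible. So $\zeta$ too is determined modulo $c'$, and $v'$ lies in one coset of $c'\mathcal L_D$. By Lemma~\ref{box}, the number of such $v'$ is $\ll L_1L_2/c'^2\ll16^kY/P^k$. The bound follows since $q'>Y$.

\smallskip
\emph{The bound for $\mathsf r_0$.} Suppose that two vectors
\[ \zeta_jv+(Sq-D_jc_j'q')v^*\qquad(j=1,2),\]
arising from factorizations $S=D_jc_j$, lie on the same line modulo $q'$. Since $q'\nmid Sq$, we have $\zeta_1\equiv\zeta_2\pmod{q'}$. By \eqref{nbr},
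\[ |\zeta_1-\zeta_2-q'(D_1c_1'-D_2c_2')\eta|<2^{k+2}.\]
Dividing by $q'$ and multiplying by $c_1c_2$ gives $\|(c_2c_1'-c_1c_2')S\eta\|\le B^3/Y$. As $|c_2c_1'-c_1c_2'|\le B^2$, regularity forces $c_2c_1'=c_1c_2'$. By coprimality, $(c_1,c_1')=(c_2,c_2')$. Thus $\ell$ determines $c,c',t$, and the bound follows.

\smallskip
\emph{The bound for $\mathsf r_1$.} Fix $c,c'$. The vectors $v'$ are pairwise non-parallel, and they lie in $\mathcal K$ and in a sublattice of $\mathcal L_D$ of index $q'$. Their number is therefore $\ll1+\operatorname{area}(\mathcal K)/(Dq')\ll4^kP^k$. Each contributes $O(Q^4/Y)$.

\smallskip
\emph{The bound for $\mathsf n$.} It suffices to show that the part of the kernel with given $c,c'$ has norm $O(B^2/Q)$. Different $D$ then involve disjoint rows and disjoint columns, so we may fix $D$. We may also restore the terms with $q=q'$, whose row and column sums are $O(2^kQ^2/Y)$.

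Split the rows according to the slope of $v$, using intervals of length $3DP^k/(SS'YM^2)$. By \eqref{slope}, each column meets $O(1)$ of these blocks, so it is enough to treat one. All the vectors $v,v'$ occurring in a block lie in the body $\mathcal K$ of any one of its regular rows. In the basis of Lemma~\ref{box}, suitably oriented, $\det(v,v')/D=\xi_1\xi_2'-\xi_2\xi_1'$.

Write $(\kappa_0-\kappa_1)(t)=\int_0^1\hat\kappa(\theta)e(t\theta)\,d\theta$, and let $\mathsf M_\theta$ be the matrix $(e(\theta\xi_1\xi_2))_{|\xi_1|\le L_1,|\xi_2|\le L_2}$. The matrix $(e(\theta(\xi_1\xi_2'-\xi_2\xi_1')))_{\xi,\xi'}$ is a tensor product, of norm $\|\mathsf M_\theta\|^2$. By Cauchy--Schwarz in $\theta$ and Parseval's identity for the sums over $q$ and $q'$, the block has norm at most
\[ Y^{-1}\sup_\theta|\hat\kappa(\theta)|\,\|\mathsf M_\theta\|^2.\]
Fractions with denominator at most $Q$ are $Q^{-2}$-separated. Poisson summation therefore gives $\hat\kappa(\theta)=1-\hat\psi(H\theta')+O(1/Q)$, where $\theta'$ is the distance from $\theta$ to the nearest of them. In particular $\hat\kappa\ll1$.

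Choose a reduced fraction $j/d$ with $d\le Y/Q$ and $|\theta-j/d|\le Q/(dY)$. If $d\le Q$, then $\hat\kappa(\theta)\ll1/Q$, while trivially $\|\mathsf M_\theta\|^2\ll L_1L_2\le B^2Y$. If $d>Q$, Vinogradov's lemma gives
\[ \|\mathsf M_\theta\|^2\ll\sum_{|l|\le2L_2}\min(L_1,\|l\theta\|^{-1})\ll(L_2/d+1)(L_1+d\log d)\ll B^2Y/Q.\]
In both cases we obtain the required bound.
\end{proof}

Let $\Omega=\prod_{q\in\mathcal Q}\mathbb P^1(\mathbb F_q)$, with the uniform probability measure. A state $(\sigma,q)$ is \emph{active} for $\omega\in\Omega$ if $[v]_q=\omega_q$. For the point $\omega^0$ whose coordinates are all $[0:1]$, this means that $q\mid v_1$. Let $\mathsf A_\omega$ be the operator with kernel $A^\reg$ on the $\ell^2$ space of the active states. It is self-adjoint, and it is bounded by \eqref{crude}. Put
\begin{align*}
\Phi_1(\sigma,\omega)&=\sum_{q:\,(\sigma,q)\text{ active}}\|\mathsf A_\omega^T\mathbf 1_{(\sigma,q)}\|^2,\\
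\Phi_2(\sigma,\omega)&=\mathbf 1_{\sigma\text{ irregular}}\sum_{q:\,(\sigma,q)\text{ active}}\ \sum_{(\sigma',q')\text{ active}}|A(\sigma,q;\sigma',q')|,
\end{align*}
where $\mathsf A_\omega^T$ is the $T$-th power. We first treat a random $\omega$.

\begin{lemma}\label{random}
For every site $\sigma$ we have $\E\,\Phi_1(\sigma,\omega)\le\Theta^{2T}$, where $1\le\Theta\le e^{O(K)}\sqrt\Gamma$.
\end{lemma}
\begin{proof}
Consider finitely supported families $F=(F_{\sigma,q})$ of real functions on $\Omega$, where $F_{\sigma,q}$ does not depend on $\omega_q$. Give them the inner product
\[ \langle F,G\rangle=\E\sum_{(\sigma,q)\text{ active}}F_{\sigma,q}G_{\sigma,q}=\sum_{\sigma,q}\frac{\E\,F_{\sigma,q}G_{\sigma,q}}{q+1}.\]
The operators $\mathsf A_\omega$ induce an operator $\mathsf A$ on such families. Explicitly, $(\mathsf AF)_{\sigma,q}$ is obtained from $\sum_{\sigma',q'}A^\reg\,\mathbf 1_{\omega_{q'}=[v']_{q'}}F_{\sigma',q'}$ by setting $\omega_q=[v]_q$. Say that $F$ has degree at most $j$ if each $F_{\sigma,q}$ is a sum of functions of at most $j$ coordinates. Then $\mathsf A$ raises the degree by at most $1$.

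We claim that, for $F,G$ of degree at most $T$,
\begin{equation}\label{lowdeg}
|\langle G,\mathsf AF\rangle|\le\Theta\|F\|\|G\|,\qquad\Theta:=1+\sum_{i=0,1}\big(2\sqrt{T\mathsf r_i\mathsf d_i}+T\mathsf r_i\big).
\end{equation}
Let $E_q$ denote averaging over $\omega_q$. For a function $\phi$ on $\Omega$, put $\phi^{q,\ell}=\phi|_{\omega_q=\ell}-E_q\phi$. If $\phi$ has degree at most $T$, each component of its orthogonal (Efron--Stein) decomposition involves at most $T$ coordinates \cite[Ch.~8]{OD}. Hence
\begin{equation}\label{influence}
\sum_q\frac1{q+1}\sum_\ell\E(\phi^{q,\ell})^2=\sum_q\E(\phi-E_q\phi)^2\le T\,\E\phi^2.
\end{equation}
Since $A^\reg$ vanishes for $q=q'$, we have
\[ \langle G,\mathsf AF\rangle=\sum\frac{A^\reg}{(q+1)(q'+1)}\,\E\Big[\big(E_{q'}G_{\sigma,q}+G_{\sigma,q}^{q',[v']}\big)\big(E_qF_{\sigma',q'}+F_{\sigma',q'}^{q,[v]}\big)\Big].\]
The function $G_{\sigma,q}$ is independent of $\omega_q$, and $F_{\sigma',q'}$ is independent of $\omega_{q'}$. So the product of the two first terms has expectation $\E\,G_{\sigma,q}F_{\sigma',q'}$, and these products contribute at most $\mathsf n\|F\|\|G\|$.

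For the other three products, use $|A^\reg|\le|A_0^\reg|+|A_1^\reg|$ and Cauchy--Schwarz. By the definitions of $\mathsf d_i,\mathsf r_i$ and by \eqref{influence},
\[ \sum\frac{|A_i^\reg|\,\E(E_{q'}G_{\sigma,q})^2}{(q+1)(q'+1)}\le\mathsf d_i\|G\|^2,\qquad\sum\frac{|A_i^\reg|\,\E(G_{\sigma,q}^{q',[v']})^2}{(q+1)(q'+1)}\le T\mathsf r_i\|G\|^2.\]
The same bounds hold for $F$ by symmetry. This proves \eqref{lowdeg}, and Lemma~\ref{kernel} gives the stated size of $\Theta$.

Now take $F=\mathsf A^j\mathbf 1_{(\sigma,q)}$ and $G=\mathsf AF$ for $0\le j<T$. We get $\|\mathsf A^T\mathbf 1_{(\sigma,q)}\|^2\le\Theta^{2T}/(q+1)$, and we sum over $q$.
\end{proof}

To pass from a random $\omega$ to $\omega^0$, we need the roots to be equidistributed.

\begin{lemma}\label{equi}
Let $2\le W\le N^{10/9}$ and $\gcd(l,l^*,R)=1$, and let $I_1\subseteq(W,4W]$ and $I_2\subseteq[0,1)$ be intervals. The number of primitive $v$ with $v_1\in I_1$, $N<v_2\le2N$, $\eta(v)\in I_2$ and $(v_1,v_1^*)\equiv(l,l^*)\pmod R$ is
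\[ \frac{N|I_1||I_2|}{R^2}\prod_{p\nmid R}(1-p^{-2})+O(NW^{2/3}),\]
uniformly in $R\ge1$.
\end{lemma}
\begin{proof}
Fix $v_1$. Given $v_1^*$ coprime to $v_1$, the condition on $v_2$ is $v_2\equiv-\overline{v_1^*}\pmod{v_1}$. The number of such $v_2\in(N,2N]$ is
\[ \frac{N+O(1)}{v_1}+\sum_{0<|j|\le v_1/2}\gamma_j\,e(j\overline{v_1^*}/v_1),\]
with coefficients $\gamma_j\ll1/|j|$ independent of $v_1^*$. Sum over $v_1^*\in v_1I_2$ with $v_1^*\equiv l^*\pmod R$. For $j\ne0$, detect this congruence by additive characters, complete the sum, and apply Weil's bound \cite[Cor.~11.12]{IK}. The result is at most $\gcd(j,v_1)^{1/2}W^{1/2+o(1)}$. These terms thus contribute $W^{3/2+o(1)}\ll NW^{2/3}$ in all.

By M\"obius inversion, the main term is
\[ \sum_{\substack{v_1\in I_1\\ v_1\equiv l\ (R)}}\frac N{v_1}\sum_{\substack{d\mid v_1\\ \gcd(d,R)=1}}\mu(d)\Big(\frac{v_1|I_2|}{dR}+O(1)\Big)=\frac{N|I_1||I_2|}{R^2}\sum_{\gcd(d,R)=1}\frac{\mu(d)}{d^2}+O(N\log W).\qedhere\]
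\end{proof}

\begin{lemma}\label{transfer}
If $\varepsilon$ is small enough, then for $j=1,2$,
\[ \sum_{\sigma\text{ root}}\Phi_j(\sigma,\omega^0)=\sum_{\sigma\text{ root}}\E\,\Phi_j(\sigma,\omega)+O(MN).\]
\end{lemma}
\begin{proof}
Fix $S$ and put $W=SYM\le X^{2\varepsilon}M\le N^{10/9}$. The quantity $\Phi_j(\sigma,\omega)$ is a sum over walks of at most $2T$ steps from $\sigma$. Each term is a weight, independent of $\omega$, times the indicator that all states of the walk are active. By \eqref{crude}, the total absolute weight is at most $Y^{O(T)}$.

Write the sites of a walk as $(x_1v+x_2v^*,S')$. We have $2^{-J-2}\le x_1+x_2\eta\le2^{J+2}$, and \eqref{slope} and \eqref{budget} give $|x_1|,|x_2|\le X^{O(\varepsilon)}$. For coprime $x_1,x_2$, such a pair is a site exactly when
\[ S'\mid x_1v_1+x_2v_1^*\qquad\text{and}\qquad YM<v_1(x_1+x_2\eta)/S'\le4YM.\]
Choose integers $x_1^*,x_2^*$ of size $X^{O(\varepsilon)}$ with $x_1x_2^*-x_2x_1^*=1$. Then
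\[ \eta(x_1v+x_2v^*)\equiv\frac{x_1^*+x_2^*\eta}{x_1+x_2\eta}\pmod1.\]
The right side is monotone in $\eta$ and of size at most $X^{O(\varepsilon)}$, so the regularity of the site changes at no more than $X^{O(\varepsilon)}$ values of $\eta$. Determinants are unchanged by passing to the coordinates $x_1,x_2$. In these coordinates, therefore, the walks and their weights depend only on two things: the class of $(v_1,v_1^*)$ modulo $\Pi$, and the position of $(v_1,\eta)\in(W,4W]\times[0,1)$ relative to $X^{O(\varepsilon)}$ monotone curves.

Cut this rectangle into a grid of $n_0\times n_0$ equal cells, with $n_0=\lfloor W^{1/10}\rfloor$. At most $X^{O(\varepsilon)}n_0$ cells meet a curve. By Lemma~\ref{equi} with $R=1$, they contribute at most $X^{O(\varepsilon)}NW^{9/10}$ to either side.

Now fix one of the other cells, a class modulo $\Pi$, and a walk. Let $R_1\le(2Y)^{2T+1}$ be the product of the distinct primes $q$ of the walk. A state is active for $\omega^0$ exactly when $[x_1:x_2]=[-v_1^*:v_1]$ in $\mathbb P^1(\mathbb F_q)$. By Lemma~\ref{equi} with $R=\Pi R_1$, the pairs $(v_1,v_1^*)$ are equally distributed among the primitive classes modulo $R_1$, with error $O(NW^{2/3})$ per class. For a uniformly chosen primitive class, the lines $[-v_1^*:v_1]$ at the primes $q\mid R_1$ are independent and uniform. The same is true of the lines $\omega_q$ written in the basis $v,v^*$. So the walk contributes equally to both sides, up to $O(R_1^2NW^{2/3})$ times its weight.

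Summing over walks, classes, cells and $S$, we get a total error of at most $X^{O(\varepsilon)}NM^{9/10}$. This is $O(MN)$ for small $\varepsilon$, because $M\ge X^{1/50}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{minor}]
Fix $\varepsilon$ small enough for Lemma~\ref{transfer} and for the count of irregular roots below. Write $f=\alpha*\beta$ and $f'=\alpha'*\beta'$. A state active for $\omega^0$ has $v=(Sqm,n)$, and we put
\[ F(\sigma,q)=\alpha(m)\beta'(n),\qquad G(\sigma,q)=\alpha'(m)\beta(n).\]
These functions are bounded by $1$ and supported on roots, with at most one $q$ for each root. The number of roots is $O(\mathsf N)$, where $\mathsf N=\binom{\nu'}JYMN$. We claim that
\begin{equation}\label{lift}
\binom{\nu'-2k}{J-k}\,\mathcal C(\kappa_0-\kappa_1)=\sum_{\text{active}}F(\sigma,q)\,A(\sigma,q;\sigma',q')\,G(\sigma',q').
\end{equation}
Indeed, consider a nonzero term of $\mathcal C$, with $b=cq$, $b'=c'q'$, $r=mn'$ and $r'=m'n$. Choose any product $D$ of $J-k$ distinct primes of $\mathcal P'$ not dividing $cc'$, and put
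\[ v=(Dbm,n),\qquad v'=(Db'm',n'),\qquad S=Dc,\qquad S'=Dc'.\]
Then $\det(v,v')/D=br-b'r'$. This integer is nonzero, since $b\ne b'$ and $r,r'$ are rough, and it is smaller than $Z$ in absolute value. The rough numbers $\gcd(m,n)$ and $\gcd(m',n')$ divide it, so they equal $1$. Hence $v$ and $v'$ are primitive. Each nonzero term on the right of \eqref{lift} arises exactly once in this way, which proves the claim.

\smallskip
\emph{Irregular sites.} For a given $S$, the irregular values of $\eta$ form $X^{O(\varepsilon)}$ intervals of total length at most $2Y^{-1/3}$. Apply Lemma~\ref{equi} with $W=SYM$ and $R=S$ to the classes $(0,l^*)$, of which there are at most $S$. It shows that there are $O(Y^{2/3}MN)$ irregular roots with this $S$. By \eqref{crude}, $\E\,\Phi_2\le B^3Q^2$. By Lemma~\ref{transfer}, replacing $A$ by $A^\reg$ in \eqref{lift} therefore costs $O(\mathsf N)$.

\smallskip
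\emph{Regular sites.} Let $\mathsf A_*=\mathsf A_{\omega^0}$. The slopes of the sites with a given $S'$ are spaced by at least $1/(16P^JY^2M^2)$. By \eqref{slope}, the number of sites within $T$ steps of a given one is thus $\ll2^\nu\,T2^{k+J}Y=e^{O(\nu)}$. Cauchy--Schwarz and Lemmas~\ref{random} and~\ref{transfer} give
\[ \|\mathsf A_*^TG\|^2\le e^{O(\nu)}\sum_{\sigma\text{ root}}\Phi_1(\sigma,\omega^0)\le e^{O(\nu)}\,\mathsf N\,\Theta^{2T}.\]
The spectral theorem and H\"older's inequality give $\|\mathsf A_*G\|\le\|G\|^{1-1/T}\|\mathsf A_*^TG\|^{1/T}$. Since $\nu/T\le K$, the right side of \eqref{lift} is at most
\[ \|F\|\,\|\mathsf A_*G\|+O(\mathsf N)\le e^{O(K)}\sqrt\Gamma\,\mathsf N\]
in absolute value.

Finally, $\binom{\nu'}J\binom Jk=\binom{\nu'}k\binom{\nu'-k}{J-k}\le3^k\binom{\nu'}k\binom{\nu'-2k}{J-k}$. Therefore
\[ |\mathcal C(\kappa_0-\kappa_1)|\le e^{O(K)}\,\Gamma^{-1/2}\binom{\nu'}k^2P^{-k}\,YMN.\]
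By \eqref{budget}, $\Gamma^{-1/2}\le(7\gamma)^{K/2}$. The constant in $e^{O(K)}$ does not depend on $\gamma$, so \eqref{minoreq} holds once $\gamma$ is small enough.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALPS} J. J. Alba Gonz\'alez, F. Luca, C. Pomerance, I. E. Shparlinski, \emph{On numbers $n$ dividing the $n$th term of a linear recurrence}, Proc. Edinb. Math. Soc. \textbf{55} (2012), 271--289.

\bibitem{Er35} P. Erd\H os, \emph{On the normal number of prime factors of $p-1$ and some related problems concerning Euler's $\varphi$-function}, Quart. J. Math. \textbf{6} (1935), 205--213.

\bibitem{Gr26} A. Granville, with Claude, \emph{The number of Carmichael numbers up to $x$}, arXiv:2612.25606.

\bibitem{HR21} H. A. Helfgott, M. Radziwi\l\l, \emph{Expansion, divisibility and parity}, arXiv:2103.06853.

\bibitem{IK} H. Iwaniec, E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., 2004.

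\bibitem{JNT} A. Jha, A. Nath, E. Tron, \emph{The moments of split greatest common divisors}, arXiv:2408.05820.

\bibitem{Li22} J. D. Lichtman, \emph{Primes in arithmetic progressions to large moduli, and shifted primes without large prime factors}, arXiv:2211.09641.

\bibitem{Ma19} D. Mastrostefano, \emph{An upper bound for the moments of a G.C.D. related to Lucas sequences}, arXiv:1805.02225.

\bibitem{OD} R. O'Donnell, \emph{Analysis of Boolean Functions}, Cambridge Univ. Press, 2014.

\bibitem{OA1} OpenAI, \emph{Weighted dilation graphs, smooth shifted primes and totient fibers}, preprint, 24 September 2026, \url{https://github.com/openai/math}.

\bibitem{OA2} OpenAI, \emph{The Poisson--Dirichlet law for prime predecessors}, preprint, 24 September 2026, same repository.

\bibitem{OA3} OpenAI, \emph{The quasi-Riemann hypothesis: a zero-free half-plane $\Re s>7/8$}, preprint with Lean formalization, 30 September 2026, same repository.

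\bibitem{Pi23} C. Pilatte, \emph{Improved bounds for the two-point logarithmic Chowla conjecture}, arXiv:2310.19357.

\bibitem{Sa18} C. Sanna, \emph{The moments of the logarithm of a G.C.D. related to Lucas sequences}, J. Number Theory \textbf{191} (2018), 305--315.

\bibitem{Sh80} P. Shiu, \emph{A Brun--Titchmarsh theorem for multiplicative functions}, J. Reine Angew. Math. \textbf{313} (1980), 161--170.

\end{thebibliography}

\end{document}
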